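# On the State Complexity of (History-)Determinisation with Arbitrary Acceptance Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact number of states needed to turn an $n$-state Büchi automaton into a deterministic Muller automaton. It is the number of history trees, about $(1.65n)^n$; the previous lower bound was about $(0.76n)^n$. History-determinism does not save a single state, and we obtain the corresponding exact bound for parity automata. In contrast, a generalised Büchi automaton can be complemented into a history-deterministic automaton of this same size whatever its number of colours, which is impossible for deterministic automata.

## 1 Introduction

McNaughton proved in 1966 that every Büchi automaton is equivalent to a deterministic Muller automaton [15]. This theorem underlies the solution of the synthesis problem [3], and the size of the deterministic automaton has been studied ever since. Safra obtained $2^{O(n\log n)}$ states [16]. Schewe reduced the states to *history trees* [18], whose number $\mathrm{hist}(n)$ is about $(1.65n)^n$.

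Colcombet and Zdanowski proved that history trees are optimal when the output has a Rabin condition [9]. Their proof bounds the memory needed in a game and relies on positional strategies for Rabin conditions, so it does not apply to Muller automata. For these, the best lower bound we know of is Yan's $\Omega((0.76n)^n)$ [21]. This leaves an exponential gap in the cost of McNaughton's theorem.

There are good reasons to expect savings. For synthesis it suffices to use the *history-deterministic* (HD) automata of Henzinger and Piterman [12]. These can be smaller than deterministic automata, exponentially so for coBüchi conditions [13] and strictly so for Büchi conditions [8]. Casares, Idir, Kuperberg, Mascle and Prakash [6], building on [2], showed that a richer acceptance condition yields further savings. Their minimal HD generalised coBüchi automata place many components on the same states and use colours to tell them apart. In one of their examples, two states replace arbitrarily many.

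The complexity of minimising a given automaton is now well understood [1, 2, 6]. We ask how small the result can be. Do rich acceptance conditions and history-determinism, used together, beat Safra's construction?

### Contributions

Our main result is that for Büchi automata they do not (Theorem 8). There is an $n$-state Büchi automaton over five letters such that every HD Muller automaton for its language, or for the complement, has at least $\mathrm{hist}(n)+1$ states. This matches the upper bound exactly, the extra state being a sink. We obtain the corresponding exact bound for parity automata (Theorem 9). For state-based automata over a fixed alphabet, the cost of McNaughton's theorem follows up to a factor $O(n)$ (Corollary 14).

For conjunctive input conditions the answer changes. The complement of a generalised Büchi automaton with $k$ colours has an HD automaton with $\mathrm{hist}(n)+1$ states, independently of $k$ (Theorem 4). Deterministic Muller automata need $n!\,k^{\lfloor n/3\rfloor}$ states (Theorem 16). For Streett automata with $k$ pairs the construction gives $(O(nk))^n$ states. When $k=n$ this is $2^{O(n\log n)}$, whereas complementation into Büchi automata costs $2^{\Omega(n^2\log n)}$ [4].

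| Output (any Muller condition) | Büchi input | Parity input, priorities $0,\dots,2\ell-1$ | Generalised Büchi input, $k$ colours |
|---|---|---|---|
| Deterministic | $\mathrm{hist}(n)+1$ | $\mathrm{hist}_\ell(n)+1$ | $\ge n!\,k^{\lfloor n/3\rfloor}$ |
| HD, same language | $\mathrm{hist}(n)+1$ | $\mathrm{hist}_\ell(n)+1$ | exact value unknown |
| HD, complement | $\mathrm{hist}(n)+1$ | $\mathrm{hist}_\ell(n)+1$ | $\mathrm{hist}(n)+1$ |

**Table 1.** Worst-case number of states for an input with $n$ states.

**Earlier ideas.** Our upper bound adapts the constructions of Safra [16, 17], Schewe [18], and Schewe and Varghese [19, 20]. The last two papers introduce trees for generalised Büchi and parity automata and prove them optimal for Rabin outputs. What we add is to move the indices stored in the nodes into the transitions, following the superposition idea of [6].

Our lower bound uses tight rankings [11, 14] and Yan's cut-and-paste argument [21]. Yan separates the rankings of one fixed length. We repeat the separation inside the set of states assigned to each ranking, making a different choice in each set. Nested strongly connected components play a similar role for Zielonka trees [5] and layered automata [7].

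**Counting states.** As in [6, 9], acceptance is on transitions and size means number of states. The lower bounds allow acceptance conditions of any size. The conditions in our upper bounds may be exponentially large.

## 2 Preliminaries

### 2.1 Automata and acceptance conditions

An automaton has a finite alphabet $\Sigma$, finitely many states, an initial state, and a finite set $\Delta$ of transitions. Each transition has a source, a letter and a target, and distinct transitions may share all three. The automaton is *deterministic* if each state $d$ has exactly one transition for each letter. We then write $d\cdot w$ for the state reached from $d$ by the word $w$.

A *Muller automaton* is one in which the acceptance of a run depends only on the set $I$ of transitions taken infinitely often. This includes Rabin and Emerson–Lei automata, state-based Muller automata, and the following classes.

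- *Generalised Büchi.* Transitions carry subsets of $[k]=\{1,\dots,k\}$, and every colour must occur in $I$. The case $k=1$ is the *Büchi* condition.
- *Parity.* Transitions carry priorities, and the least priority in $I$ must be even.
- *Streett.* There are pairs $(R_i,G_i)$ of sets of transitions, and $I$ must meet $G_i$ whenever it meets $R_i$.

### 2.2 History-determinism

A *resolver* for $\mathcal A$ builds a run on every infinite word, choosing each transition as a function of the letters read so far. The run must be accepting whenever the word is in $L(\mathcal A)$. An automaton is *HD* if it has a resolver.

The requirement on a resolver is an $\omega$-regular specification. By the Büchi–Landweber theorem [3], such a specification has a finite-state solution if it has any solution. We use this in the following form.

**Lemma 1.** *Let $\mathcal A$ be an HD Muller automaton. There are a finite deterministic transition structure $\mathcal D$ and a map $\pi$ from its states and transitions to those of $\mathcal A$, preserving the initial state, sources, letters and targets, such that $\pi$ sends the run of $\mathcal D$ on each $w\in L(\mathcal A)$ to an accepting run.*

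## 3 First properties and examples

### 3.1 A central example

For $n\ge2$, the Büchi automaton $\mathcal B_n$ has states $1,\dots,n$, initial state $1$, and five letters.

- $\mathsf{swap}$ and $\mathsf{rot}$ permute the states by $(1\ 2)$ and $(1\ 2\ \cdots\ n)$.
- $\mathsf{del}$ has a loop on every state except $1$, and no other transition.
- $\mathsf{copy}$ has a loop on every state, and a transition from $1$ to $2$.
- $\mathsf{mark}$ acts like $\mathsf{copy}$. Its transition from $1$ to $2$ is the only Büchi transition of $\mathcal B_n$.

The first two letters generate all permutations. By conjugation we obtain words $\mathsf{del}(p)$, $\mathsf{copy}(p,q)$ and $\mathsf{mark}(p,q)$ for all $p\ne q$.

**Example 2.** The automaton $\mathcal B_2$ accepts $(\mathsf{mark}\ \mathsf{swap})^\omega$ and rejects $(\mathsf{mark}\ \mathsf{swap}\ \mathsf{swap})^\omega$. In the subset automaton these words use the same transitions infinitely often, so no Muller condition on that automaton is correct. Our lower bound produces such a pair of words for every automaton that is too small.

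We also use *full automata*, which have one letter for each possible set of transitions on $n$ states. We write $\mathcal F_{n,k}$ for the full generalised Büchi automaton with $k$ colours, and $\mathcal P_{n,\ell}$ for the full parity automaton with priorities $0,\dots,2\ell-1$.

### 3.2 History trees

Let $|Q|=n$. In an *$\ell$-level history tree* over $Q$, each node has a level in $[\ell]$ and a nonempty label contained in $Q$. The root has level $1$. A node of level $j$ has:

- an ordered list of *children* of level $j$, whose labels are disjoint subsets of its label. The rest of its label, called its *own set*, must be nonempty;
- if $j<\ell$, an ordered list of *stepchildren* of level $j+1$, whose labels partition its own set.

Let $\mathrm{hist}_\ell(n)$ be the number of these trees. For $\ell=1$ they are Schewe's history trees, and we write $\mathrm{hist}=\mathrm{hist}_1$. Its first values are $1,5,31,305$.

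Let $f_j(G)$ count the ordered forests of such trees whose roots have level $j$ and whose root labels partition $G$. Thus $f_j(\emptyset)=1$, and we put $f_{\ell+1}=1$. For $j\le\ell$ and $G\neq\emptyset$,

$$f_j(G)=\sum_{G=G^-\uplus O\uplus G^+,\ O\neq\emptyset} f_j(G^-)\,f_{j+1}(O)\,f_j(G^+).\tag{1}$$

Here $O$ is the own set of the first root, $G^+$ is covered by its children, and $G^-$ is covered by the other roots. In the same way, with $G^-$ now the set of states outside the tree,

$$\mathrm{hist}_\ell(n)=\sum_{Q=G^-\uplus O\uplus G^+,\ O\neq\emptyset} f_2(O)\,f_1(G^+).\tag{2}$$

The following estimates are derived in Appendix A.

**Lemma 3.** *We have $\mathrm{hist}(n)=\Theta((\gamma n)^n/n)$, where $\gamma=1/(e\ln\frac54)\approx1.6486$. Moreover, $\mathrm{hist}_\ell(n)\le n!\,(3\ell+2)^n$.*

## 4 HD complementation of generalised Büchi and Streett automata

**Theorem 4.** *Let $\mathcal B$ have $n$ states. The complement of $L(\mathcal B)$ is recognised by an HD Muller automaton with*

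1. *$\mathrm{hist}(n)+1$ states, if $\mathcal B$ is a generalised Büchi automaton;*
2. *$\mathrm{hist}_\ell(n)+1$ states, if $\mathcal B$ is a parity automaton with priorities $0,\dots,2\ell-1$;*
3. *$\mathrm{hist}_{k+1}(n)+1$ states, if $\mathcal B$ is a Streett automaton with $k$ pairs.*

*In the second case, which for $\ell=1$ is the Büchi case, the automaton is deterministic.*

Complementing the acceptance condition in the second case gives a deterministic automaton for $L(\mathcal B)$, as in [18, 20]. One construction handles all three cases.

### 4.1 Levels of an acceptance condition

Call a nonempty set of transitions of $\mathcal B$ *good* if it satisfies the acceptance condition, and *bad* otherwise. The *options* of a set $U$ are its maximal bad subsets. If $U$ has no bad subset, its only option is $\emptyset$. Let $\mathrm{core}(V)$ be the union of the good subsets of $V$.

Consider the sequences in which $U_1=\Delta$, each $V_j$ is an option of $U_j$, and $U_{j+1}=\mathrm{core}(V_j)$. We say that $\mathcal B$ *has at most $\ell$ levels* if $U_{\ell+1}=\emptyset$ in all of them.

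**Lemma 5.** *In the three cases of Theorem 4, $\mathcal B$ has at most $1$, $\ell$ and $k+1$ levels respectively. In the parity case every set has exactly one option.*

*Proof.* For a generalised Büchi condition, a bad set has no good subset.

For a parity condition, let $o$ be the least odd priority in $U$. The only option of $U$ consists of its transitions of priority at least $o$, and is $\emptyset$ if there is no such $o$. The core of this option has only priorities above $o$. By induction, all priorities in $U_j$ are at least $2j-2$.

For a Streett condition, a nonempty $V_j$ meets some $R_i$ and avoids $G_i$. Its core, and hence every later set, avoids $R_i$. So at most $k$ of the sets $V_j$ are nonempty. ∎

### 4.2 The construction

Suppose that $\mathcal B$ has at most $\ell$ levels. The states of the automaton $\mathcal H$ are the $\ell$-level history trees and the empty tree.

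A *fresh* node of level $j$ and label $S$ comes with a chain of stepchildren of levels $j+1,\dots,\ell$, all labelled $S$. The initial state is a fresh root containing only the initial state of $\mathcal B$. The *successors* of a node are its children followed by its stepchildren, in this order.

To read a letter $a$, the automaton chooses an option $V(v)$ of $U(v)$ for each node $v$, from the top down. For the root, $U(v)=\Delta$. A child $v'$ of $v$ has $U(v')=U(v)$, and a stepchild has $U(v')=\mathrm{core}(V(v))$. These choices are part of the transition and are not stored in the state.

Write $\delta_U(S)$ for the set of states reached from $S$ by $a$-transitions in $U$. The tree is updated as follows.

1. Each node $v$, with old label $S$, gets the label $\delta_{U(v)}(S)$ and a fresh last child labelled $\delta_{U(v)\setminus V(v)}(S)$. If its level is below $\ell$, it also gets a fresh last stepchild labelled $\delta_{U(v)}(S)$.
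2. From the top down, a state lying in several successors of a node stays in the first of them. It is deleted from the others and from their descendants.
3. Nodes with empty labels are deleted.
4. From the top down, each node whose label is the union of its children's labels *flashes*. Its descendants are replaced by a new chain of stepchildren, as for a fresh node.

After step 3, the successors of a node of level below $\ell$ partition its label. After step 4, all own sets are nonempty. The result is therefore a state of $\mathcal H$.

The *name* of a node records the path to it from the root, each step being "$i$-th child" or "$i$-th stepchild". A transition *keeps* a name if the node with that name survives and still has that name. A name flashes if it is kept and its node flashes. A name is *stable* in a run if almost all transitions keep it. Prefixes of stable names are stable.

A run of $\mathcal H$ is accepting if every stable name $v$ flashes finitely often and $V(v)$ is eventually constant. This is a Muller condition.

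**Proposition 6 (Soundness).** *$\mathcal H$ accepts no word of $L(\mathcal B)$.*

*Proof.* Suppose that $\mathcal H$ and $\mathcal B$ have accepting runs on the same word. Let $\rho$ be the run of $\mathcal B$, and let $I$ be the good set of transitions that it repeats. For stable $v$, the sets $U(v)$ and $V(v)$ are eventually constant, and we refer to their final values.

Choose a longest stable name $v$ such that $I\subseteq U(v)$ and $\rho$ is eventually always in the label of $v$. The root has these properties. From some time on, $v$ is kept and does not flash, and $\rho$ uses only $I$.

If $I\not\subseteq V(v)$, then $\rho$ later takes a transition of $U(v)\setminus V(v)$ and lands in a child of $v$. If $I\subseteq V(v)$, then $I\subseteq\mathrm{core}(V(v))$. In that case $v$ has level below $\ell$, so $\rho$ lies in a successor of $v$.

In both cases $\rho$ lies in a successor $v'$ with $I\subseteq U(v')$, and this inclusion also holds for all earlier successors. Step 1 leaves $\rho$ in $v'$, and step 2 can only move it to an earlier successor. Order the names of successors with children first, and then by index. The name containing $\rho$ never increases, and it is unchanged only if it is kept. It is therefore eventually a stable name, which contradicts the choice of $v$. ∎

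**Proposition 7 (History-determinism).** *$\mathcal H$ has a resolver that accepts every word outside $L(\mathcal B)$.*

*Proof.* Fix a cyclic enumeration of the options of each set. If the name $v$ has flashed $N$ times so far, the resolver chooses the $N$-th option of $U(v)$. If every stable name flashes finitely often, then the choices at stable names are eventually constant, and the run is accepting.

Suppose that a stable name $v$ flashes infinitely often. Its proper ancestors do not flash while it is kept, so $U(v)$ is eventually a fixed set $U$. From that time on, let $S_0,S_1,\dots$ be the labels of $v$ just after its flashes.

Between two flashes $V(v)$ is constant, and $v$ starts without children. By step 1, every state of $S_{t+1}$ is reached from $S_t$ by a path inside $U$ that uses a transition outside $V(v)$. König's lemma gives a run of $\mathcal B$ made of such paths. Since $V(v)$ cycles through the options, the transitions repeated by this run lie in $U$ but in no single option of $U$. They form a good set, so the word is in $L(\mathcal B)$. ∎

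Theorem 4 follows from Lemma 5 and these two propositions.

## 5 Optimality of history trees for every acceptance condition

**Theorem 8.** *For $n\ge2$, every HD Muller automaton recognising $L(\mathcal B_n)$ or its complement has at least $\mathrm{hist}(n)+1$ states.*

**Theorem 9.** *Every HD Muller automaton recognising $L(\mathcal P_{n,\ell})$ or its complement has at least $\mathrm{hist}_\ell(n)+1$ states.*

The first two bounds of Theorem 4 are therefore exact. Since $\mathcal P_{n,k}$ is a Streett automaton with $k$ pairs, the third is optimal up to replacing $k+1$ by $k$.

### 5.1 Rankings and moves

Let $\mathcal B$ be a generalised Büchi automaton with state set $Q$, where $|Q|=n$, and let $L=L(\mathcal B)$. A *ranking of length $m$* is a map $r\colon Q\to\{0,\dots,2m\}$ that takes every odd value.

Let $r,r'$ have the same length. A nonempty word $w$ is a *move from $r$ to $r'$* if the following hold for all $p,q\in Q$.

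- If $r(p)>r'(q)$, there is no $w$-path from $p$ to $q$.
- If $r(p)<r'(q)$, some $w$-path from $p$ to $q$ sees every colour.
- If $r(p)=r'(q)$ is odd, there is a $w$-path from $p$ to $q$, and no such path sees a colour.

The move is *flushing* if, in addition, there is no $w$-path from $p$ to $q$ when $r(p)=r'(q)$ is even.

For $1\le i\le m$, the *contraction* $r/i$ is a ranking of length $m-1$. It merges the ranks $2i-2$, $2i-1$ and $2i$ into $2i-2$, and lowers all higher ranks by $2$.

**Lemma 10.**

1. *A move from $r$ to $r'$ followed by a move from $r'$ to $r''$ is a move from $r$ to $r''$.*
2. *If each $w_t$ is a move from $r_t$ to $r_{t+1}$ and infinitely many are flushing, then $uw_0w_1\cdots\notin L$ for every finite word $u$.*
3. *A move from $r$ to $r'$ is a move from $r/i$ to $r'/i$.*

*Proof.* (1) Ranks never decrease along paths, which gives the prohibitions. Whenever a path is required, there is an odd number between $r(p)$ and $r''(q)$ inclusive. Passing through a state of that $r'$-rank gives the path.

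(2) Along any run, the ranks at the boundaries between moves are eventually constant. The flushing moves force their value to be odd, so eventually no colour is seen.

(3) Contraction is monotone. It only identifies ranks whose common image is even, and equal even ranks are unconstrained. ∎

Call $\mathcal B$ *rich* if any two rankings of the same positive length are joined by a flushing move. The full automaton $\mathcal F_{n,k}$ is rich, since a single letter suffices.

**Lemma 11.** *The automaton $\mathcal B_n$ is rich.*

*Proof.* Let $r,r'$ have length $m\ge1$. Choose states with $r(x_i)=r'(x'_i)=2i-1$ for $i\in[m]$. Concatenate the following words.

1. For each state $p$ other than the $x_i$: read $\mathsf{copy}(p,x_i)$ if $r(p)=2i-1$, or $\mathsf{mark}(p,x_i)$ if $r(p)=2i-2<2m$. Then, in all cases, read $\mathsf{del}(p)$.
2. Read $\mathsf{mark}(x_1,x_2)\cdots\mathsf{mark}(x_{m-1},x_m)$.
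3. Read a nonempty word for a permutation that sends each $x_i$ to $x'_i$.
4. For each state $q$ other than the $x'_i$: read $\mathsf{copy}(x'_i,q)$ if $r'(q)=2i-1$, or $\mathsf{mark}(x'_i,q)$ if $r'(q)=2i>0$.

The result labels a path from $p$ to $q$ exactly when some odd number $o$ satisfies $r(p)\le o\le r'(q)$. Such a path contains a Büchi transition exactly when $r(p)<r'(q)$. ∎

### 5.2 The lower bound: Büchi case

Let $\mathcal B$ be rich, and let $\mathcal A$ be an HD Muller automaton for $L$ or for its complement. Take $\mathcal D$ and $\pi$ from Lemma 1.

We consider pairs $(d,r)$ of a state of $\mathcal D$ and a ranking. A move $w$ from $r$ to $r'$ takes $(d,r)$ to $(d\cdot w,r')$. The pair $(d,r)$ is *live* if some word leads $\mathcal D$ from its initial state to $d$, and also leads $\mathcal B$ from its initial state to some $p$ with $r(p)\le1$.

A set $X$ of pairs, all with rankings of the same length, is

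- *closed* if it is nonempty and closed under moves;
- *separated* if $\pi(d)=\pi(d')$ implies $r=r'$, for all $(d,r),(d',r')\in X$;
- *live* if all its pairs are live.

For positive lengths, moves preserve liveness, and a closed set contains a pair for every ranking of its length. The set $X_0$ of all pairs of length $0$ is closed and separated.

**Lemma 12 (Refinement).** *Let $X$ be closed and separated, of length $m<n$. Suppose that either $X=X_0$ and $i=1$, or $X$ is live and $2\le i\le m+1$. Then there is a closed, separated and live set $Y$ of length $m+1$ such that $(d,r/i)\in X$ for all $(d,r)\in Y$.*

*Proof.* Let $R$ be the set of live pairs $(d,r)$ of length $m+1$ with $(d,r/i)\in X$.

If $i=1$, then $R$ contains the initial state of $\mathcal D$ paired with the constant ranking $1$. If $i\ge2$, contraction does not affect the ranks $0$ and $1$, so $(d,r/i)\in X$ already implies that $(d,r)$ is live. In both cases $R$ is nonempty, and it is closed by Lemma 10(3).

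View $R$ as a finite graph whose edges are given by moves. Its bottom strongly connected components are closed and live, so it suffices to show that one of them is separated. Suppose that none is, and put $o=2i-1$.

**Claim.** *From every pair $\alpha\in R$ there is a sequence of moves, the first of them flushing, whose concatenation $v$ leads to a pair $(d,r)$ for which some word $z$ has these properties:*

- *(a) $\pi(d\cdot z)=\pi(d)$, and the path of $z$ from $d$ is part of the path of $v$ in $\mathcal D$;*
- *(b) $(d\cdot z,r)\in R$;*
- *(c) for every move $v'$ from $r$ to a ranking $r''$, the word $zv'$ labels a path seeing every colour from any state of $r$-rank $o$ to any state of $r''$-rank $o$.*

*Proof of the claim.* Play a flushing move from $\alpha$, and continue into a bottom component. This component contains pairs $(d,r)$ and $(d',r')$ with $\pi(d)=\pi(d')$ and $r\ne r'$.

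Since $X$ is separated, $r/i=r'/i$. Hence a state $q$ on which $r$ and $r'$ differ has both its ranks in $\{o-1,o,o+1\}$. After exchanging the two pairs if necessary,

$$r(q)\le o\le r'(q),\quad\text{and at least one inequality is strict.}\tag{3}$$

Let $z$ be a move from $(d,r)$ to $(d',r')$, and let $z'$ be a move back. Complete $v$ by going to $(d,r)$ and then reading $zz'$. This gives (a).

For (c), pass through $q$. The second inequality of (3) gives a $z$-path to $q$, and the first gives a $v'$-path from $q$. For a strict inequality, the path can be chosen to see every colour.

For (b), we have $(d',r/i)=(d',r'/i)\in X$, which suffices if $i\ge2$. If $i=1$, append $z$ to a word witnessing that $(d,r)$ is live. The result leads $\mathcal D$ to $d'$ and leads $\mathcal B$ to $q$, and $r(q)\le1$. This proves the claim.

Take $\alpha_0\in R$ and a word $u$ witnessing its liveness. Given $\alpha_t$, the claim provides $v_t$, $(d_t,r_t)$ and $z_t$. Set

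$$\alpha_{t+1}=\begin{cases}(d_t\cdot z_t,\ r_t)&\text{if $\mathcal A$ recognises $L$,}\\ (d_t,\ r_t)&\text{if $\mathcal A$ recognises the complement.}\end{cases}$$

In both cases $\alpha_{t+1}\in R$, and $v_{t+1}$ is a move from $r_t$ to $r_{t+1}$. Consider the words

$$w^-=u\,v_0\,v_1\,v_2\cdots\qquad\text{and}\qquad w^+=u\,v_0z_0\,v_1z_1\,v_2z_2\cdots.$$

Lemma 10(2) gives $w^-\notin L$. The word $uv_0$ leads $\mathcal B$ to a state of $r_0$-rank $o$, so (c) gives $w^+\in L$.

Suppose that $\mathcal A$ recognises $L$. Then the image under $\pi$ of the run of $\mathcal D$ on $w^+$ is accepting. By (a), the part reading $z_t$ is a cycle of $\mathcal A$, and its transitions also occur in the part reading $v_t$. Deleting all these cycles gives a run on $w^-$ that repeats the same transitions. So $\mathcal A$ accepts $w^-$, a contradiction.

Suppose that $\mathcal A$ recognises the complement. Then the image of the run of $\mathcal D$ on $w^-$ is accepting. After each $v_t$, insert the cycle given by (a). This yields a run on $w^+$ that repeats the same transitions, again a contradiction. ∎

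Write $\pi(X,r)=\{\pi(d)\mid(d,r)\in X\}$.

**Lemma 13 (Counting).** *Let $X$ be closed, separated and live, of length $m\ge1$. For every ranking $r$ of length $m$,*

$$|\pi(X,r)|\ \ge\ \prod_{j=1}^m f_1\big(r^{-1}(2j)\big),$$

*where $f_1$ is taken with $\ell=1$.*

*Proof.* We use downward induction on $m\le n$. If all the sets $r^{-1}(2j)$ with $j\ge1$ are empty, the product is $1$, and $\pi(X,r)$ is nonempty.

Otherwise choose $j\ge1$ with $G=r^{-1}(2j)\ne\emptyset$. Then $m<n$, and Lemma 12 with $i=j+1$ gives a set $Y$. The rankings $s$ with $s/i=r$ correspond to the partitions $G=G^-\uplus O\uplus G^+$ with $O\ne\emptyset$. For these $s$, the sets $\pi(Y,s)$ are pairwise disjoint subsets of $\pi(X,r)$. Add up their inductive bounds and apply (1). ∎

The set $Y$ is allowed to depend on $r$. States counted for different rankings cannot coincide, because $X$ already separates them.

*Proof of Theorem 8.* By Lemmas 11 and 12, there is a closed, separated and live set $Y$ of length $1$. By Lemma 13 and (2),

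$$\sum_r|\pi(Y,r)|\ \ge\ \sum_r f_1\big(r^{-1}(2)\big)=\mathrm{hist}(n).$$

The resolver reaches each of these states on a word $u$ that has a continuation in $L$. Indeed, $u$ leads $\mathcal B_n$ to some state $p$, and $p$ accepts $(\mathsf{mark}(p,q)\,\mathsf{copy}(q,p))^\omega$ for $q\ne p$.

The word $u'=\mathsf{del}(1)\cdots\mathsf{del}(n)$ has no continuation in $L$. If the resolver reaches the same state on two words, then they have the same continuations in $L(\mathcal A)$, since we can exchange the beginnings of its runs. So $u'$ leads to one further state. ∎

**Corollary 14.** *Let $n\ge3$ and $|\Sigma|\ge6$. The worst-case cost of turning an $n$-state state-based Büchi automaton over $\Sigma$ into a state-based deterministic Muller automaton lies between $\mathrm{hist}(n-1)+1$ and $|\Sigma|(\mathrm{hist}(n)+1)+1$.*

*Proof.* For the upper bound, store the last transition of the automaton from Theorem 4 in the state.

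For the lower bound, add to $\mathcal B_{n-1}$ a state $f$, the only accepting one. Replace $\mathsf{mark}$ by two letters $b,b'$, each with a loop on every old state, together with transitions $1\xrightarrow{b}f\xrightarrow{b'}2$. Given a deterministic Muller automaton for the new language, let $\mathsf{mark}$ act as $bb'$. This gives a deterministic transition-based Muller automaton for $L(\mathcal B_{n-1})$ on the same states, and Theorem 8 applies. ∎

### 5.3 The lower bound: parity case

For $\mathcal P_{n,\ell}$ we replace ranks by sequences. Order the priorities, together with $-1$, by

$$-1\prec1\prec3\prec\dots\prec2\ell-1\prec2\ell-2\prec\dots\prec2\prec0 .$$

The value of a path is its least priority. Let $\mathrm{val}_w(p,q)$ be the $\prec$-greatest value of a $w$-path from $p$ to $q$, or $-1$ if there is none. The operation $\min$ is monotone for $\prec$. Hence $\mathrm{val}_{ww'}(p,q)$ is the $\prec$-maximum over $x\in Q$ of $\min(\mathrm{val}_w(p,x),\mathrm{val}_{w'}(x,q))$. The symbols $\le$ and $\min$ keep their usual meaning on integers.

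A *shape* is a finite nonempty prefix-closed set $\Theta$ of sequences of odd numbers, each of length at most $\ell$. We require the one-step extensions of each $g\in\Theta$ to be $g1,g3,\dots,g(2m_g-1)$ for some $m_g\ge0$.

The *ranks* of $\Theta$ are the sequences $ge$ with $g\in\Theta$ and $e\in\{0,2,\dots,2m_g\}$, ordered lexicographically. A *ranking* maps $Q$ to ranks so that each $g\in\Theta$ is a prefix of some $r(q)$. For ranks $a,b$, let $j(a,b)$ be the first position where they differ, or their length if $a=b$.

A nonempty word $w$ is a *move* from $r$ to $r'$ if for all $p,q$, writing $a=r(p)$, $b=r'(q)$ and $j=j(a,b)$,

$$\mathrm{val}_w(p,q)\ \begin{cases}=2j-2&\text{if }a<b,\\ =2j-3&\text{if }a>b,\\ \ge2j-3&\text{if }a=b.\end{cases}$$

It is *flushing* if equality also holds in the last case. In the full automaton, any two rankings of the same shape are joined by a flushing letter.

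To *split* a rank $ge$ of length $j\le\ell$, first add $2$ to the $j$-th entry of every sequence that extends $g$ and has $j$-th entry above $e$. Then add $g(e+1)$ to the shape. This replaces $ge$ by three consecutive ranks,

$$ge\ <\ o=g(e+1)0\ <\ g(e+2).$$

*Contraction* is the inverse operation.

**Lemma 15.** *The three statements of Lemma 10 hold for these definitions.*

*Proof.* (1) Let $a=r(p)$, $b=r''(q)$ and $j=j(a,b)$. Let $g$ be their common prefix of length $j-1$, and consider an intermediate state of $r'$-rank $c$.

If $c$ does not extend $g$, it contributes an odd value below $2j-3$. If $c$ extends $g$, it contributes a value at least $2j-3$, which is $\prec$-greater. States of the second kind exist, so we may restrict to them. This settles the case $a=b$.

If $a_j>b_j$, one of the two steps lowers the $j$-th entry, so the value is $2j-3$. If $a_j<b_j$, take $c$ with $c_j$ odd and $a_j\le c_j\le b_j$. One step has value $2j-2$, and the other has value at least $2j-2$. Finally, $2j-2$ is $\prec$-greatest among the values at least $2j-3$.

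(2) Let $a_t$ be the ranks of a run at the boundaries between moves. Let $j$ be the least value that $j(a_t,a_{t+1})$ takes infinitely often. Eventually the first $j-1$ entries are constant, and the values of $\mathrm{val}_{w_t}$ along the run are at least $2j-3$.

If the $j$-th entry decreases infinitely often, the value $2j-3$ recurs. Otherwise that entry is eventually constant, and by the choice of $j$ the rank itself is eventually constant, of length $j$. The flushing moves then make $2j-3$ recur. The segments of the run have values $\prec$-below or equal to these, so its least recurring priority is odd.

(3) Among the three merged ranks, all values are at least $2j-3$. For all other pairs of ranks, contraction preserves both the order and $j(\cdot,\cdot)$. ∎

*Proof of Theorem 9.* In the definition of liveness, replace $r(p)\le1$ by the requirement that the first entry of $r(p)$ is at most $1$. For shapes other than $\{\varepsilon\}$, a move takes such a state to every state whose first entry is at least $1$. Hence moves preserve liveness.

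Lemma 12 now holds with the following reading. The case $i=1$ is the splitting of the rank $0$ of the shape $\{\varepsilon\}$. The case $i\ge2$ is the splitting of any rank other than $0$, provided that the new shape has a ranking. In the latter case, contraction does not affect liveness.

The proof uses Lemma 15 in place of Lemma 10, and only item (c) changes. Let $j$ be the length of the split rank. A strict inequality in (3) gives a path of value $2j-2$. An equality gives a path of value at least $2j-1$, since $o$ has length $j+1$. Thus $zv'$ labels a path of value $2j-2$ from rank $o$ to rank $o$, and $w^+$ is accepted as before.

The counting statement becomes

$$|\pi(X,r)|\ \ge\ \prod_{a\ne0}f_{|a|}\big(r^{-1}(a)\big).$$

We prove it by downward induction on $|\Theta|\le n\ell+1$. If $r$ uses no rank $a\ne0$ of length at most $\ell$, the product is $1$. Otherwise split such a rank, of length $j$. The three new ranks have lengths $j$, $j+1$ and $j$, so summing over the refinements of $r$ gives exactly (1).

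The first split and (2) then give $\mathrm{hist}_\ell(n)$ states. The letter with no transitions provides one more, as in the proof of Theorem 8. ∎

## 6 Deterministic automata and the number of colours

We finally show that history-determinism is essential for the first bound of Theorem 4.

**Theorem 16.** *For $n\ge3$, every deterministic Muller automaton for $L(\mathcal F_{n,k})$ or its complement has at least $n!\,k^{\lfloor n/3\rfloor}$ states.*

For fixed $n$ this is unbounded in $k$. By Lemma 3, it exceeds $\mathrm{hist}(n)$ by an exponential factor for every sufficiently large fixed $k$.

*Proof.* We may assume that the automaton $\mathcal D$ recognises $L=L(\mathcal F_{n,k})$, and we take $\pi$ to be the identity. Put $m=\lfloor n/3\rfloor$. Iterating Lemma 12 gives a closed, separated and live set $X$ of length $n-2m\ge m$.

There are $n!/2^m$ rankings that take each odd value once and each of $2,4,\dots,2m$ twice. It suffices to prove $|\pi(X,r)|\ge(2k)^m$ for each such $r$. Let $x_i,y_i$ be the two states of rank $2i$.

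**Rounds.** We use letters with a transition from $p$ to $q$ carrying all colours whenever $r(p)<r(q)$, and a colourless loop on each state other than the $y_i$. They have the following further transitions.

- For $E=(E_1,\dots,E_m)$ with $E_i\subseteq[k]$, the letter $\mathsf{load}(E)$ has a transition $x_i\to y_i$ carrying $E_i$, for each $i$.
- For $J\subseteq[m]$, the letter $\mathsf{keep}(J)$ has a colourless transition $y_i\to x_i$ for each $i\in J$.

All these letters are moves from $r$ to $r$. A *round* is a word $\mathsf{load}(E)\,\mathsf{keep}(J)$, and it *delivers* $E_i$ to each $i\in J$. After a prefix witnessing liveness, an infinite sequence of rounds is accepted exactly when some $i$ receives every colour infinitely often.

For $c\in[k]^m$, a *$c$-round* is one that does not deliver $c_i$ to $i$, for any $i$. Let $Y_c\subseteq\pi(X,r)$ be a bottom strongly connected component under $c$-rounds. Put

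$$M_c=\{s\cdot\mathsf{load}(E)\mid s\in Y_c,\ E\text{ arbitrary}\}\subseteq\pi(X,r).$$

**Separation.** Let $s,s'\in Y_c$ and $c_i\in E_i\setminus E'_i$. We claim that $s\cdot\mathsf{load}(E)\ne s'\cdot\mathsf{load}(E')$.

Suppose that they are equal. Let $v$ be a cycle of $c$-rounds at $s$ that takes every $c$-round from every state of $Y_c$. The round $\mathsf{load}(E)\,\mathsf{keep}(\{i\})$ leads from $s$ into $Y_c$, so $c$-rounds complete it to a cycle $v'$ at $s$.

Every transition of $v'$ occurs in $v$. For its first two transitions, use the $c$-rounds $\mathsf{load}(E)\,\mathsf{keep}(\emptyset)$ from $s$ and $\mathsf{load}(E')\,\mathsf{keep}(\{i\})$ from $s'$. However, if $u$ witnesses that $(s,r)$ is live, then $uv^\omega\notin L$ and $u(vv')^\omega\in L$. This contradiction proves the claim.

**Counting.** Let $\mu(z)$ be the number of $c$ with $z\in M_c$. Fix $c$, and choose $z\in M_c$ with $\mu(z)$ maximal. Let $C=\{c'\mid z\in M_{c'}\}$, and let $C_i$ be its $i$-th projection.

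The state $s=z\cdot\mathsf{keep}(\emptyset)$ lies in $Y_{c'}$ for every $c'\in C$. By the claim, the states $s\cdot\mathsf{load}(E)$ with $E_i\subseteq C_i$ for all $i$ are pairwise distinct. Hence

$$|M_c|\ \ge\ \prod_i2^{|C_i|}\ \ge\ 2^m\prod_i|C_i|\ \ge\ 2^m\mu(z).$$

By maximality of $\mu(z)$, we get $\sum_{z'\in M_c}1/\mu(z')\ge2^m$. Summing over all $c$ gives $|\bigcup_cM_c|\ge(2k)^m$. ∎

## 7 Conclusion

History trees give the exact state cost of determinising Büchi automata, and neither Muller conditions nor history-determinism lowers it. Together, the two do help when complementing a conjunction of conditions, because the choice of the conjunct that fails can be left to the resolver.

For generalised Büchi inputs, two exact values remain open: the deterministic cost, and the HD cost for the language itself. We also do not know whether the bound of Theorem 8 can be attained over two letters.

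## A The number of history trees: Proof of Lemma 3

Let $y_j(x)=\sum_{s\ge1}f_j([s])\,x^s/s!$. Then $y_{\ell+1}=e^x-1$, and (1) becomes $y_j=y_{j+1}(1+y_j)^2$.

For $\ell=1$, equation (2) shows that the exponential generating function of $\mathrm{hist}$ is

$$e^x\,y_2\,(1+y_1)=\tfrac12\,e^x\big(1-\sqrt{5-4e^x}\big).$$

Its only singularity of least modulus is a square-root singularity at $\rho=\ln\frac54$. Singularity analysis [10, Chapter VI] gives $\mathrm{hist}(n)=\Theta(n!\,n^{-3/2}\rho^{-n})$. Stirling's formula then gives the first estimate.

For the second, evaluate at $x=\ln(1+\frac1{3\ell+1})\ge\frac1{3\ell+2}$. The value $y_j(x)$ is the least nonnegative fixed point of $y\mapsto y_{j+1}(x)(1+y)^2$. For $s\ge1$ we have $(1+1/s)^2/(s+3)\le1/s$, so downward induction gives $y_j(x)\le1/(3j-2)$. In particular $y_1(x)\le1$. Comparing (1) and (2),

$$\mathrm{hist}_\ell(n)\ \le\ f_1([n])\ \le\ n!/x^n\ \le\ n!\,(3\ell+2)^n.\qquad∎$$
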